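# Pion Crystals below the Threshold of the Chiral Spiral

Claude

*Autonomous unpublished manuscript*

## Abstract

We study non-interacting nucleons at zero temperature in a static pion field, as described by baryon chiral perturbation theory. The onset of an inhomogeneous pion field is usually located at the density $n_*$ where the homogeneous phase becomes linearly unstable, and the chiral spiral sets in there. We prove that arbitrarily weak crystalline fields lower the energy already at densities strictly below $n_*$. If the pion gradients are bounded by a small scale $\Lambda$, the relative decrease of the critical density is at least of order $\Lambda$ in the chiral limit, with an explicit coefficient of topological origin. For massive pions it is at least of order $\Lambda^{3/2}$ or $\Lambda^2|\ln\Lambda|$, depending on the critical wave number.

## Introduction

A nucleon couples to the gradient of the pion field, so a dense gas of nucleons may profit from a field that varies in space. Arnold [1] studied this in chiral perturbation theory with a spiral ansatz, a relative of the wave of Dautry and Nyman [2]. His critical densities range from $n^{1/3}\approx42$–$47$ MeV in the chiral limit to, at best, $73.61$ MeV for the physical pion mass. He stressed that they are upper bounds, and left open whether another configuration appears earlier.

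The standard theory suggests that no weak one does. Migdal [3] locates the transition at the density $n_*$ where the inverse static pion propagator first vanishes. All superpositions of critical waves share this threshold, and lattices are then compared through a quartic Landau term [4]. The same criterion is used for second-order boundaries in quark models [5] and in recent work on nuclear matter [6]. The two-dimensional crystals of [7] were found to have the same onset as a single wave. Fluctuations of the pion field are known to make the transition discontinuous [8], but here, as in [1], the field is classical.

We show that the critical density lies strictly below $n_*$, however weak the field is required to be. In the chiral limit the Fermi sea generates a cubic term which measures the winding number of the pion field. For massive pions the energy is not analytic in the amplitude $v$. Suitable superpositions of waves gain an energy of order $v^{7/2}$ or $v^4|\ln v|$, which dominates every regular quartic term.

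The closest earlier work on the second mechanism is by Martin, Gopalakrishnan and Demler [9]. For metallic alloys they observed that the quartic coefficient becomes singular when the momenta of the box diagram take special positions on the Fermi sphere, and that the sign of a non-planar box can be chosen. Section 3.4 builds on that idea. A box can surround the center of the Fermi sphere only for wave numbers $q\ge\sqrt2\,k_F$, so for smaller $q$ we need longer loops. A first-order onset caused by a finite negative quartic term is known for crystalline superconductors [10], and a cubic term is known for uniform $SU(N)$ ferromagnets [11]. To our knowledge the bounds (2.5) and (3.9) are new.

## 1 Nucleons in a Static Pion Field

This chapter fixes the model and recalls the linear threshold. Perturbation theory at a sharp Fermi surface is singular, so we then average over the chemical potential and show how to return from the average to a single state of definite density.

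### 1.1 The Hamiltonian

For a static field $U(\vec x)\in SU(2)$ put
$$u_i=iU^\dagger\partial_iU=u_i^a\tau^a,\qquad |u|^2=u_i^au_i^a,\qquad \cos\alpha=\tfrac12\operatorname{tr}U .$$
In this gauge the connection is $\Gamma_i=-\frac i2u_i$, and no square root of $U$ is needed. With $\langle\cdot\rangle$ the spatial mean, the pionic energy density is
$$\epsilon_p=\tfrac12F^2\big\langle|u|^2+2M^2(1-\cos\alpha)\big\rangle .$$
The Lagrangian $\mathcal L^{(1)}_{\pi N}+\mathcal L^{(2)}_{\pi N}$ used in [1] gives, through order $1/m$,
$$H=\frac{(\vec p-\vec u/2)^2}{2m}-\frac g2\sigma_iu_i+c_3|u|^2+4c_1M^2(1-\cos\alpha)+\frac{\hat c_4}2\varepsilon_{ijk}\varepsilon_{abc}u_i^au_j^b\sigma_k\tau^c .\tag{1.1}$$
Here $M$ and $m$ are the pion and nucleon masses, $g$ is the axial coupling, and $\hat c_4=c_4+1/4m$. On a spiral the last term vanishes and (1.1) reproduces the dispersion relations of [1] at this order, including the one for small $\alpha$. All our results concern this Hamiltonian. We assume $c_1,c_3\le0\le c_4$.

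We admit periodic and quasiperiodic fields. Let $\epsilon(n;U)$ be $\epsilon_p$ plus the energy density obtained by filling the lowest levels of $H$ up to the mean density $n$, and let $\epsilon_0(n)=\epsilon(n;\mathbb 1)$. We define
$$n_c(\Lambda)=\inf\Big\{n:\ \epsilon(n;U)<\epsilon_0(n)\text{ for some }U\text{ with }|u|^2+2M^2(1-\cos\alpha)\le\Lambda^2\text{ everywhere}\Big\}.\tag{1.2}$$
The effective theory requires such a bound. It also excludes a trivial answer: for $c_i=0$ a fully polarized spiral has energy density $-g^2n^2/8F^2+O(n^{5/3})$ at large $n$, so unrestricted fields would favor collapse into dense droplets. Since $n_c(\Lambda)$ is non-increasing, an upper bound for small $\Lambda$ also holds for every larger $\Lambda$.

### 1.2 The Linear Threshold

Write $n=2k^3/3\pi^2$. At second order, the wave $U=\exp(iA\tau^3\sin\vec q\cdot\vec x)$ changes the energy density by $A^2K/4$, where
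$$K(q,k)=(F^2+2c_3n)q^2+(F^2+4c_1n)M^2-\frac{g^2mk}{2\pi^2}\,q^2L\Big(\frac q{2k}\Big),\tag{1.3}$$
and $L(\zeta)=\frac12+\frac{1-\zeta^2}{4\zeta}\ln\big|\frac{1+\zeta}{1-\zeta}\big|$ is the Lindhard function. The threshold $k_*$, with density $n_*$, is the largest $k$ for which $K\ge0$ at all $q$. This is the criterion of [3].

For $M=0$ the instability starts at $q\to0$, and $k_*$ is the zero of
$$Z(k)=F^2+2c_3n-\frac{g^2mk}{2\pi^2}.\tag{1.4}$$
This is exactly the condition found for the spiral in [1].

For $M>0$ we assume that $F^2+2c_3n_*$ and $F^2+4c_1n_*$ are positive, as they are for all parameters used below. The function $K$ is positive at $q=0$. It increases for $q\ge2k$ and has slope $+\infty$ at $q=2k$. Hence it touches zero at some $q_*=2\zeta_*k_*$ with $0<\zeta_*<1$. The conditions $K=\partial_qK=0$ read
$$\begin{aligned}F^2+2c_3n_*&=\frac{g^2mk_*}{2\pi^2}\Big[\frac34+\frac{1-3\zeta_*^2}{4\zeta_*}\operatorname{artanh}\zeta_*\Big],\\(F^2+4c_1n_*)M^2&=\frac{g^2mk_*^3}{2\pi^2}\,\zeta_*\big[(1+\zeta_*^2)\operatorname{artanh}\zeta_*-\zeta_*\big].\end{aligned}\tag{1.5}$$

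### 1.3 Averaging over the Chemical Potential

We measure momenta in a unit $\kappa\approx k_*$ and energies in $\kappa^2/2m$, so that the Hamiltonian becomes $h=p^2+B$. Let $\operatorname{Tr}$ be the trace per unit volume and $\operatorname{tr}$ the trace over spin and isospin. The grand potential $\Omega(\mu)=\operatorname{Tr}\min(h-\mu,0)$ is concave. For $B=0$ it equals
$$\Omega_0=-4P,\qquad P(\mu)=\frac{\mu_+^{5/2}}{15\pi^2}.$$

The state which fills the levels below $\mu$ has density $\nu=-\Omega'(\mu)$ and energy $\Omega(\mu)+\mu\nu$. The free gas of the same density has energy at least $\Omega_0(\mu)+\mu\nu$. Therefore, at $n=\kappa^3\nu$,
$$\epsilon(n;U)-\epsilon_0(n)\le\epsilon_p+\frac{\kappa^5}{2m}\big[\Omega(\mu)-\Omega_0(\mu)\big].\tag{1.6}$$

A subscript $\eta$ denotes convolution in $\mu$ with the normalized Gaussian $w_\eta$ of variance $\eta^2$. Then
$$\Omega_\eta(\mu)=-\frac1{2\pi i}\int_{\operatorname{Re}\beta=1}\frac{d\beta}{\beta^2}\,e^{\beta\mu+\eta^2\beta^2/2}\operatorname{Tr}e^{-\beta h}.$$
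Suppose that $B$ has summable Fourier coefficients $\hat B$. The Dyson series of the trace is then bounded by $C\exp(|\beta|\sum\|\hat B\|)$, and the Gaussian factor allows us to integrate term by term. We obtain the convergent expansion
$$\Omega_\eta=\Omega_{0,\eta}+\sum_{\ell\ge1}\frac1\ell\sum_{\text{loops}}\int\frac{d^3p}{(2\pi)^3}\operatorname{tr}(\hat B\cdots\hat B)\,f[\xi_1,\dots,\xi_\ell].\tag{1.7}$$

A *loop* is a sequence of $\ell$ wave vectors of $B$, its *steps*, which add up to zero. Their partial sums $\vec r_j$, defined up to a common translation, are its *vertices*, and $\xi_j=(\vec p+\vec r_j)^2-\mu$. The last factor in (1.7) is the divided difference of $f(\xi)=\int_\xi^\infty w_\eta$,
$$f[\xi_1,\dots,\xi_\ell]=\int dy\,f^{(\ell-1)}\Big(\sum_jy_j\xi_j\Big),$$
where $y$ runs over the simplex $y_j\ge0$, $\sum y_j=1$, of volume $1/(\ell-1)!$.

If $B$ does not depend on $\vec p$, the trace factors out. Completing the square in the remaining integral gives
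$$I=(-1)^{\ell+1}\int dy\,P_\eta^{(\ell)}\big(\mu-\Delta(y)\big),\qquad\Delta=\sum_jy_j|\vec r_j-\bar r|^2,\qquad\bar r=\sum_jy_j\vec r_j .\tag{1.8}$$
When all vertices lie on the unit sphere around the origin, $\Delta=1-|\bar r|^2$.

### 1.4 Back to a Definite Density

**Lemma.** *Let $J$ be a fixed closed interval around $1$, and let $\eta\to0$ and $\mu_1\to1$. Let $S$ be continuously differentiable on $J$, with $\Omega-S$ locally integrable and of polynomial growth, uniformly in $\eta$. Suppose that*
$$\Omega\ge S-C\eta^2\ \text{ on }J,\qquad(\Omega-S)_\eta(\mu_1)\le-G,\qquad G/\eta^4\to\infty .$$
*Then there is a point $\mu'$, at a distance $d=O(\eta^2/\sqrt G)$ from $\mu_1$, at which $\Omega$ is differentiable and*
$$\Omega(\mu')\le S(\mu')-\frac G3-\frac{Gd^2}{2\eta^2},\qquad\Omega'(\mu')=S'(\mu')+O(\sqrt G).\tag{1.9}$$

*Proof.* The Gaussian average of $R=\Omega-S+G(\mu-\mu_1)^2/2\eta^2$ around $\mu_1$ is at most $-G/2$. The tails outside $J$ are exponentially small, so the minimum of $R$ on $J$ is at most $-G/3$. Let it be attained at $\mu'$. This gives the first inequality.

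The lower bound on $\Omega$ now implies $Gd^2/2\eta^2\le C\eta^2$. Thus $d\to0$ and $\mu'$ is an interior point. There the concave function $\Omega$ is touched from below by a differentiable one. It is therefore differentiable, with $|\Omega'-S'|=Gd/\eta^2=O(\sqrt G)$. ∎

## 2 The Chiral Limit

In this chapter $M=0$. We expand the energy of a slowly varying field to third order in its gradient. The cubic term vanishes for the spiral, but not for a field that covers $SU(2)$.

### 2.1 The Fermionic Contribution

Let $U(\vec x)=U_1(a\vec x)$ with $U_1$ periodic and real analytic, and let $a\to0$. We choose $\kappa=k_*$ and $\eta=a^{4/3}$. We use only nucleon states with $|\vec p|\le2k_*$, which is allowed in an upper bound such as (1.6).

Write $V_1=-\frac g2\sigma_iu_i$, and let $V_2$ be the sum of the $c_3$ and $\hat c_4$ terms in (1.1). Appendix B shows that, up to $O(a^4)$, $\Omega_\eta$ is the Gaussian average of
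$$\Omega_0+\Big\langle P'\operatorname{tr}V_2-\frac{P''}2\operatorname{tr}\big(V_1^2+2V_1V_2\big)+\frac{P'''}6\operatorname{tr}V_1^3\Big\rangle.\tag{2.1}$$
In physical units $P'=n/4$, $P''=mk/2\pi^2$ and $P'''=m^2/2\pi^2k$. The trace of three Pauli matrices is $2i\varepsilon_{ijk}$, both for spin and for isospin. With $\det u=\det(u_i^a)$ we find
$$\operatorname{tr}V_2=4c_3|u|^2,\quad\operatorname{tr}V_1^2=g^2|u|^2,\quad\operatorname{tr}V_1V_2=-6g\hat c_4\det u,\quad\operatorname{tr}V_1^3=3g^3\det u .$$
Adding $\epsilon_p$ to (2.1) and subtracting $\Omega_0$ therefore gives
$$\frac12Z(k)\langle|u|^2\rangle+E_w(k)\frac{\langle\det u\rangle}{2\pi^2},\qquad E_w(k)=\frac{g^3m^2}{2k}+6g\hat c_4mk>0 .\tag{2.2}$$

Since $\det u$ is the Jacobian of the map into the unit sphere $S^3$, the quantity $\langle\det u\rangle/2\pi^2$ is the winding number per volume. A spatial reflection reverses its sign, so we may take it to be negative. Each unit of winding then gains the energy $E_w$, whatever its size, while the cost proportional to $Z$ disappears at $k_*$.

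### 2.2 The Critical Density

Let $\mathcal D/a$ be the integral of $|u|^2$ per unit of winding. Fix $t,\delta>0$, and let $\mu_1$ correspond to $k_1=k_*(1-ta)$. We apply the lemma with $S$ equal to (2.1) plus $\delta a^3$.

Its hypotheses hold with $G=\delta a^3/2$. Indeed $G\gg\eta^4$, and concavity gives $\Omega\ge\Omega_\eta\ge S-C\eta^2$ because $a^3\ll\eta^2$. We obtain $d=O(a^{7/6})$. The density of the selected state is thus $2k_1^3/3\pi^2+o(a)$.

From (1.4) we have $-k_*Z'(k_*)=F^2-4c_3n_*$. By (1.6) and (2.2), the energy difference per unit of winding is at most
$$\tfrac12t\,(F^2-4c_3n_*)\,\mathcal D-E_w(k_*)+O(\delta)+o(1).\tag{2.3}$$
Since $\delta$ is arbitrary, the crystal wins for every $t<2E_w(k_*)/[(F^2-4c_3n_*)\mathcal D]$.

As an explicit example take a lattice of disjoint balls of radius $\pi R$. Inside each ball let $U=\exp(\pm i\vec\tau\cdot\vec x/R)$, with $\vec x$ measured from its center, and outside let $U=-\mathbb 1$. Each ball carries one unit of winding, and $|u|^2=R^{-2}+2\sin^2(r/R)/r^2\le3/R^2$. With $R=\sqrt3/\Lambda$ we get
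$$\int_{\text{ball}}|u|^2\,d^3x=4\pi R\Big(\frac{\pi^3}3+\pi\Big)=\frac{4\pi^2(\pi^2+3)}{\sqrt3\,\Lambda}.\tag{2.4}$$
To make this field analytic, convolve it with a narrow Gaussian and normalize it back to $S^3$. The winding number is unchanged, and (2.4) and $\sup|u|$ increase by arbitrarily little. We have proved that, as $\Lambda\to0$,
$$\boxed{\,n_c(\Lambda)^{1/3}\le n_*^{1/3}\Big(1-\frac\Lambda{\Lambda_0}+o(\Lambda)\Big),\qquad\Lambda_0=\frac{2\pi^2(\pi^2+3)}{\sqrt3}\,\frac{F^2-4c_3n_*}{E_w(k_*)}\,}\tag{2.5}$$

## 3 Massive Pions

For $M>0$ a weak field cannot wind. Instead we superpose neutral waves of the critical wave number. We arrange them so that a nucleon can be scattered along the Fermi surface through points which surround the center of the Fermi sphere.

### 3.1 A Superposition of Waves

Take $N$ vectors $\vec q_j$ of length $q=2\zeta_*$, with all $\pm\vec q_j$ distinct, and signs $s_j$. Put
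$$U=e^{i\theta\tau^3},\qquad\theta=A\sum_{j=1}^Ns_j\sin(\kappa\vec q_j\cdot\vec x),\qquad A=\frac{2\kappa v}{mgq}.\tag{3.1}$$
The connection is a pure gauge and the $\hat c_4$ term vanishes. In the units of Section 1.3, the Hamiltonian is $p^2+vW+v^2Y_\kappa$ up to a constant and a potential of size $O(v^4)$. Here
$$W=2\sum_js_j\,\tau^3\,\vec\sigma\cdot\hat q_j\cos(\vec q_j\cdot\vec x),$$
and $v^2Y_\kappa$ is the oscillating part of $(2m/\kappa^2)[c_3(\nabla\theta)^2+2c_1M^2\theta^2]$. It is a scalar trigonometric polynomial of mean zero whose coefficients depend smoothly on $\kappa$.

We first study $h=p^2+vW+v^2Y_{k_*}$ and choose $\kappa$ at the end. By (1.8), its grand potential to second order in $v$ is
$$S(\mu)=\Omega_0(\mu)-\frac{Nv^2}{\pi^2}\sqrt\mu\,L\Big(\frac q{2\sqrt\mu}\Big).\tag{3.2}$$
We set $v=\delta\eta$ and $\mu_1=1+s\eta$. The geometry and $s$ are fixed first, then a small $\delta$, and finally $\eta\to0$.

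### 3.2 Sorting the Loops

Because of $\tau^3$, only loops with an even number of $W$ steps contribute. We call a loop *pure* if all its steps come from $W$. A *corner* is a set of three distinct points joined by two such steps. Appendix A proves the following bounds on the integral (1.8) for $\ell\ge4$. The first holds for all $\mu$ near $1$, and the others hold at $\mu_1$.

- **(a)** Every loop has $|I|\le C^\ell\eta^{2-\ell}$.
- **(b)** A loop with $\ell\ge5$ and exactly one $Y$ step has $|I|\le C^\ell\eta^{3-\ell}$.
- **(c)** A pure loop with only two distinct vertices has $|I|\le C\eta^{4-\ell}$.
- **(d)** Any other pure loop with $\ell\ge6$ has $|I|\le C^\ell\eta^{7/2-\ell}$. If no corner has circumradius $1$, then $|I|\le C^\ell\eta^{4-\ell}|\ln\eta|$.
- **(e)** A fixed planar pure loop whose vertices do not lie on a unit circle has $I=O(\eta^{4-\ell}|\ln\eta|^4)$.
- **(f)** A fixed loop has $I=O(1)$, unless some of its vertices lie on a unit sphere centered in their convex hull.

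It also shows that $I=O(1)$ for $\ell=2,3$.

There are at most $C^\ell$ loops of length $\ell$, so for small $\delta$ these bounds sum geometrically. Each $Y$ step carries an extra factor $v$. By (a), (b) and the bound for $\ell\le3$, all loops containing a $Y$ step add up to $O(\eta^4)$. Hence
$$(\Omega-S)_\eta(\mu_1)=\big(\text{pure loops with }\ell\ge4\big)+O(\eta^4).\tag{3.3}$$
Concavity and (a) also give, for all $\mu$ near $1$,
$$\Omega\ge\Omega_\eta\ge\Omega_0-C\eta^2 .\tag{3.4}$$
This remains true if $\pm vX$ is added to $h$, where $X$ is any fixed real trigonometric polynomial of mean zero with $\sum|\hat X|\le1$.

### 3.3 The Case $q_*\le\sqrt2\,k_*$

A chord of length $q$ on the unit circle subtends the angle $\varphi=2\arcsin\zeta_*\le\pi/2$. Let $N$ be the smallest integer with $N\varphi\ge\pi$, and put
$$\vec e_j=(\cos j\varphi,\sin j\varphi,0),\qquad\vec q_j=\vec e_j-\vec e_{j-1},\qquad s_j=1 .$$
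By (c) and (d), the pure loops with $\ell>2N$ contribute $O(\delta^{2N+2}\eta^{7/2})$. By (e), those with $\ell\le2N$ contribute $o(\eta^{7/2})$ unless they lie on a unit circle. We center that circle at the origin.

A given vector $\vec q_j$ fits into the circle as a chord in exactly two positions. The remaining loops therefore run along the chain $\vec e_0,\dots,\vec e_N$ and its antipodal image. For them (1.8) becomes
$$I=-\int dy\,P_\eta^{(\ell)}\big(s\eta+|\bar r|^2\big).$$
If the origin is outside the convex hull of the vertices, this is $O(1)$.

Otherwise the hull is two-dimensional, and $\bar r$ has a bounded density $\varrho$ in the plane, given by the volumes of sections of the simplex. We have the scaling $P_\eta^{(\ell)}(z)=\eta^{5/2-\ell}P_1^{(\ell)}(z/\eta)$ and the bound $|P_1^{(\ell)}(z)|\le C(1+|z|)^{5/2-\ell}$. If $\varrho$ is continuous at the origin, dominated convergence gives
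$$I=\eta^{7/2-\ell}\big[\pi\varrho(0)P_1^{(\ell-1)}(s)+o(1)\big].\tag{3.5}$$
By Brunn's theorem $\varrho^{1/(\ell-3)}$ is concave on the hull, so $\varrho$ is continuous and positive in its interior. It remains to list the loops with $\ell\le2N$ whose hull contains the origin.

1. **$N\varphi>\pi$.** The two chains are disjoint. A loop which misses an end of its chain lies in an arc shorter than $\pi$. Only the loops from one end to the other and back remain. They have $\ell=2N$ and contain the origin in the interior of their hull. Their trace is $4$, since the matrices cancel in pairs.

2. **$N\varphi=\pi$.** The chains join to form a regular $2N$-gon. A loop that goes halfway round and returns has $\varrho\to0$ at the origin, since the section shrinks to a point there. The loops that go all the way round have $\ell=2N$ and $\varrho(0)>0$. From $(\vec\sigma\cdot\hat q_j)(\vec\sigma\cdot\hat q_{j+1})=e^{i\varphi\sigma_3}$, their trace is $\operatorname{tr}(\vec\sigma\cdot\hat q_1\cdots\vec\sigma\cdot\hat q_N)^2=4(-1)^{N+1}$.

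In both cases all leading loops have the same sign. Thus
$$(\Omega-S)_\eta(\mu_1)=\eta^{7/2}\Big[b\,\delta^{2N}P_1^{(2N-1)}(s)+O(\delta^{2N+2})+o(1)\Big],\qquad b\ne0 .$$

For $N\ge3$ the function $P_1^{(2N-2)}$ is not identically zero and tends to zero at $\pm\infty$. Its derivative therefore takes both signs, and we choose $s$ so that the leading term is negative. The value $N=2$ occurs only for $\varphi=\pi/2$, where $b<0$ and $P_1'''>0$. For small $\delta$ we conclude that
$$(\Omega-S)_\eta(\mu_1)\le-G,\qquad G=c\,\eta^{7/2},\qquad c>0 .\tag{3.6}$$

### 3.4 The Case $q_*>\sqrt2\,k_*$

We now use four non-coplanar waves and take $s=0$. Choose $z_1,z_2\in(0,1)$ with $z_1z_2=2\zeta_*^2-1$. Put $b_1=\sqrt{1-z_1^2}$, $b_2=\sqrt{1-z_2^2}$, $b_3=z_1+z_2$, and
$$\vec q_1=(b_1,b_2,-b_3),\quad\vec q_2=(b_1,-b_2,b_3),\quad\vec q_3=(-b_1,-b_2,-b_3),\quad\vec q_4=(-b_1,b_2,b_3).$$
These vectors have length $q$, and their only linear relation is $\sum\vec q_j=0$. They join the points
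$$(-b_1,0,z_1),\quad(0,b_2,-z_2),\quad(b_1,0,z_1),\quad(0,-b_2,-z_2).$$
This tetrahedron is inscribed in the unit sphere and contains the origin in its interior. The trace along the loop is
$$\frac{4s_1s_2s_3s_4}{q^4}\Big[(2b_1^2-q^2)^2+(2b_2^2-q^2)^2-(2b_3^2-q^2)^2\Big].$$
The bracket tends to $q^4$ as $z_1\to1$. We take $z_1$ so close to $1$ that the bracket is positive and $b_3>1$, and we choose $s_1s_2s_3s_4=-1$.

For $i\neq j$ the lengths $|\vec q_i\pm\vec q_j|$ are the numbers $2b_l$ and $2\sqrt{q^2-b_l^2}$. They are non-constant algebraic functions of $z_1$. By avoiding finitely many values of $z_1$ we make them all differ from $2$ and from $4\zeta_*\sqrt{1-\zeta_*^2}$. The latter condition says that no corner has circumradius $1$. By (c) and (d), the pure loops with $\ell\ge6$ then contribute $O(\delta^6\eta^4|\ln\eta|)$.

In a pure loop with $\ell=4$, any three distinct vertices form a corner, and no two vertices are at distance $2$. By (f), the loop is bounded unless it is a tetrahedron inscribed in a unit sphere. It must then use all four waves. The steps $\vec q_1$ and $\vec q_3$ cannot be adjacent, because $|\vec q_1+\vec q_3|=2b_3>2$.

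This leaves only copies of the above tetrahedron, all with the same negative trace. For them $\bar r$ is uniformly distributed over the tetrahedron. Since $P^{(4)}(z)=-z^{-3/2}/16\pi^2$ for $z>0$,
$$I=-\text{const}\int_{\text{tetrahedron}}d^3r\,P_\eta^{(4)}(r^2)=c'|\ln\eta|+O(1),\qquad c'>0 .$$
These loops contribute a negative multiple of $\delta^4\eta^4|\ln\eta|$. For small $\delta$ we obtain
$$(\Omega-S)_\eta(\mu_1)\le-G,\qquad G=c\,\eta^4|\ln\eta|,\qquad c>0 .\tag{3.7}$$

### 3.5 The Total Energy Density

In both cases $G/\eta^4\to\infty$, and (3.4) supplies the lower bound required by the lemma. Let $\gamma$ be the projection on the levels of $h$ below the resulting $\mu'$. Its density is $\nu=4P'(\mu')+O(\sqrt G)$.

We now fix $\kappa$ by
$$n=\kappa^3\nu=n_*(1-\rho),\qquad\rho=c_0\,G/v^2,$$
with a small constant $c_0>0$. Note that $\sqrt G\ll\rho\ll1$. For $k'=\kappa\sqrt{\mu'}$ we have $k'=k_*+O(\rho)$, and the wave number is $\kappa q=q_*+O(\rho+d+\eta)$. Since $K$ and $\partial_qK$ vanish at the threshold,
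$$K(\kappa q,k')\le C(\rho+d^2+\eta^2).$$

We use $\gamma$ as a trial state for the field (3.1). Its Hamiltonian contains $Y_\kappa$ instead of $Y_{k_*}$, so we must bound the difference. For $X$ as in Section 3.2, the variational principle and (3.4) give
$$\Omega_0(\mu')-C\eta^2\le\Omega_{h\pm vX}(\mu')\le\Omega(\mu')\pm v\operatorname{Tr}X\gamma .$$
As $\Omega(\mu')\le S(\mu')\le\Omega_0(\mu')$, this shows that $\operatorname{Tr}X\gamma=O(\eta)$. Hence
$$v^2\operatorname{Tr}(Y_\kappa-Y_{k_*})\gamma=O\big(v^2\eta(\rho+d+\eta)\big).$$

The pionic energy, the mean of the $c_1$ and $c_3$ terms, and the second term of (3.2) add up to $\frac14NA^2K(\kappa q,k')+O(v^2\sqrt G)$. With (1.6) and (1.9) we arrive at
$$\epsilon(n;U)-\epsilon_0(n)\le Cv^2(\rho+d^2+\eta^2)-\frac{\kappa^5}{2m}\Big(\frac G3+\frac{Gd^2}{2\eta^2}\Big),\tag{3.8}$$
where $C$ is independent of $c_0$ once $\eta$ is small. Now $v^2\rho=c_0G$, while $v^2\eta^2\ll G$ and $v^2\ll G/\eta^2$. For small $c_0$ the right-hand side is therefore negative.

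The field (3.1) obeys the bound in (1.2) if $v$ is a suitable constant times $\Lambda/k_*$. We have proved that there is a $c>0$ such that, for all sufficiently small $\Lambda$,
$$\boxed{\,\frac{n_c(\Lambda)}{n_*}\le\begin{cases}1-c\,(\Lambda/k_*)^{3/2},&q_*\le\sqrt2\,k_*,\\[2pt]1-c\,(\Lambda/k_*)^2\ln(k_*/\Lambda),&q_*>\sqrt2\,k_*.\end{cases}}\tag{3.9}$$

## 4 Conclusion and Outlook

Equations (2.5) and (3.9) show that $n_c(\Lambda)<n_*$ for every $\Lambda>0$. The homogeneous phase ceases to be the ground state while it is still linearly stable. The comparison is made at equal density and needs no phase separation. Other configurations thus appear before a weak spiral does, which answers the question raised in [1].

We collect the numerical values for the parameters of [1], namely $F=86$ MeV, $m=882$ MeV and $g=1.20$. Each entry gives the spiral value of $n^{1/3}$ from [1], followed by $n_*^{1/3}$ from (1.4) or (1.5), in MeV. The critical density lies strictly below the second value.

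| $m(c_1,c_3,c_4)$ | $M=0$ | $M=40$ MeV | $M=135$ MeV |
|---|---|---|---|
| $(0,0,0)$ | 46.81, 46.81 | 55.62, 55.65 | 73.61, 73.61 |
| $(-0.6,-3.4,2.0)$ | 42.95, 42.95 | 59.75, 49.9 | 77.52, 62.8 |
| $(-0.9,-4.2,2.3)$ | 42.26, 42.26 | 58.14, 48.9 | 74.34, 61.0 |

In the first row, the best values located numerically in [1] agree with the linear threshold to within $0.06\%$. In the other rows, (1.5) combines the two improvements that were treated separately there, and this alone lowers the values for $M>0$ by 16–19%.

The further decrease below $n_*$ is as follows for the three rows.

- For $M=0$, (2.5) holds with $\Lambda_0\approx179$, $156$ and $155$ MeV.
- For $M=40$ MeV, $\zeta_*\approx0.47$, $0.50$ and $0.51$, so the power $3/2$ applies throughout.
- For $M=135$ MeV, $\zeta_*\approx0.68$, $0.73$ and $0.74$. The first row uses three coplanar waves, and the other two use the tetrahedron.

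Our results are upper bounds and do not identify the ground state. We have not evaluated the constant in (3.9), and it may be small. Its role is to show that the linear threshold is not the exact onset, for any value of the critical wave number.

As in [1], we have neglected short-range nuclear forces, fluctuations of the pion field and temperature, and we have assigned no baryon number to the winding. The numbers above are therefore not predictions for real nuclear matter, where short-range repulsion raises the threshold considerably [3]. We expect both mechanisms to survive a mean-field treatment of such forces, since they dominate all regular quartic terms, but we have not proved this. Matching lower bounds on $n_c(\Lambda)$ also remain open.

## Appendix A: Bounds on the Loop Integrals

**Short loops.** For $\ell=2$ the integrand of (1.8) is bounded. For $\ell=3$ the vertices are distinct and $\Delta$ has a bounded distribution density. Indeed, for non-collinear vertices $\Delta=R^2-|\bar r-\vec c\,|^2$, where $R$ and $\vec c$ are the circumradius and circumcenter. For collinear vertices $\Delta$ is linear, with non-zero slope, at fixed $\bar r$. Since $P'''$ is locally integrable, $I=O(1)$.

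**A general bound.** The function $f$ is entire, and it is bounded uniformly in $\eta$ for $|\operatorname{Im}z|\le(|\operatorname{Re}z|+\eta)/2$. Write the divided difference as $\frac1{2\pi i}\oint f(z)\prod_j(z-\xi_j)^{-1}dz$ along the boundary of this region. There $|z-\xi_j|\ge c(|\operatorname{Re}z|+\eta+|\xi_j|)$, so
$$|I|\le C^\ell\int_\eta^\infty dt\int d^3p\prod_{j=1}^\ell D_j^{-1},\qquad D_j=t+|\xi_j|.\tag{A.1}$$
For $t\ge1$, Hölder's inequality bounds the inner integral by $Ct^{3/2-\ell}$, which is harmless. For $t\le1$ we keep a few factors and bound each of the others by $1/t$. If $\mu=\mu_1$, we may set $\mu=1$ in the $D_j$ at the cost of changing $C$.

Suppose that the vertices $i,j$ are joined by a $W$ step. The spheres $\xi_i=0$ and $\xi_j=0$ then meet transversally in a circle, because $0<q<2$. Near that circle we use $\xi_i$, $\xi_j$ and the azimuth $\psi$ as coordinates.

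**(a)** Keep two factors, and use the Cauchy–Schwarz inequality with $\int d^3p\,D_j^{-2}\le C/t$.

**(b)** Keep two disjoint pairs of neighbors, each joined by a $W$ step. Use the Cauchy–Schwarz inequality with $\int d^3p\,D_i^{-2}D_j^{-2}\le C/t^2$.

**(c)** Here $\Delta\le q^2/4<1$. Thus $P_\eta^{(4)}$ is bounded in the complex disk of radius $\eta$ around $\mu_1-\Delta$. Cauchy's estimate gives $|P_\eta^{(\ell)}|\le C(\ell-4)!\,\eta^{4-\ell}$, and the volume of the simplex cancels the factorial.

**(d)** Let $i,j,e$ form a corner in which $i$ and $j$ are joined by a step. Then
$$\int d^3p\,D_i^{-2}D_j^{-2}D_e^{-1}\le Ct^{-5/2},\tag{A.2}$$
and the bound improves to $Ct^{-2}\ln(2/t)$ if the circumradius is not $1$.

To see this, note that away from the circle $\xi_i=\xi_j=0$ one of $D_i,D_j$ is bounded below, and the integral is $O(t^{-2})$. Near the circle, $\xi_e$ does not vanish if the corner is collinear. Otherwise $\xi_e=A_1\cos\psi+A_2$ with $|A_1|$ bounded below, so $\int d\psi/D_e\le Ct^{-1/2}$. A double zero in $\psi$ on the circle means that the corner has circumradius $1$. In its absence $\int d\psi/D_e\le C\ln(2/t)$. The integrals over $\xi_i$ and $\xi_j$ give $t^{-2}$, which proves (A.2).

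Next we find five positions in the loop, consisting of two pairs of neighbors and one position $e$, such that each pair forms a corner with $e$. Call $i$ a reversal if $\vec r_{i-1}=\vec r_{i+1}$.

- If for some $i$ neither $i$ nor $i+2$ is a reversal, take $e=i+1$ and the pairs $(i-1,i)$ and $(i+2,i+3)$.
- Otherwise choose a position $i$ that is not a reversal, and replace it by $i+1$ if that is not one either. Then $i+1$ and $i+2$ are reversals. Take $e=i-1$ and the pairs $(i,i+1)$ and $(i+2,i+3)$.

Keep these five factors in (A.1), apply the Cauchy–Schwarz inequality and (A.2), and integrate over $t$.

**(e)** Large $\vec p$ contributes $O(1)$, so by compactness it suffices to work near one point $\vec p_0$. If some $\xi_e(\vec p_0)\ne0$, keep $D_e$ and a pair of neighbors at other positions. Their integral is $O(\ln^2(2/t))$.

If all $\xi_j(\vec p_0)$ vanish, the vertices lie on a unit sphere. By hypothesis there are at least three distinct ones, and the center of the sphere is outside their plane. Three of the $\xi_j$ are then local coordinates, and the corresponding factors give $O(\ln^3(2/t))$. In both cases the remaining factors give $t^{3-\ell}$, and integration over $t$ proves (e).

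**(f)** The vector field $\mathcal X=\sum_jy_j\big(|\vec r_j-\bar r|^2-\Delta\big)\,\partial/\partial y_j$ is tangent to the simplex and to all its faces. It satisfies
$$\mathcal X\Delta=\sum_jy_j\big(|\vec r_j-\bar r|^2-\Delta\big)^2 .$$
This can vanish at a point with $\Delta=1$ only if the vertices with $y_j>0$ lie on the unit sphere around $\bar r$. That is excluded, so $\mathcal X\Delta>0$ near the set $\Delta=1$. After localizing (1.8) there, we integrate by parts $\ell-2$ times along $\mathcal X$. There are no boundary terms, and the resulting integrand contains only the bounded function $P_\eta''$.

## Appendix B: Slowly Varying Fields

We derive (2.1) for $\eta=a^{4/3}$, uniformly in $\mu\in[\frac34,\frac54]$. In the units of Section 1.3, the symmetrically ordered perturbation is
$$B(\vec x,\vec p)=-p_iu_i+\tfrac14|u|^2+V_1+V_2 .$$
Its steps are $a\vec Q$, with $\vec Q$ in the reciprocal lattice of $U_1$. By analyticity, its Fourier coefficients are bounded by $Cae^{-2c|\vec Q|}$ for bounded real or complex $\vec p$. The restriction to $|\vec p|\le2$ makes $B$ bounded, so (1.7) applies with this restriction on every line. The term $\ell=1$ is $P_\eta'\langle\operatorname{tr}(\frac14|u|^2+V_2)\rangle$ up to an exponentially small error.

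**Negligible parts.** For $\ell\ge2$ we have $f^{(\ell-1)}=-w_\eta^{(\ell-2)}$. Cramér's inequality for Hermite polynomials [12] gives
$$|w_\eta^{(j)}(\xi)|\le C\sqrt{j!}\,\eta^{-j-1}e^{-\xi^2/4\eta^2}.$$
The sum of the absolute values of all terms, even with the extra weight $\exp(c\sum|\vec Q_j|)$, is therefore at most
$$C\sum_\ell\frac{(Ca/\eta)^\ell}{\sqrt{\ell!}}\le\exp(C'a^{-2/3}).$$
Loops with $a\sum|\vec Q_j|>\frac1{10}$ gain a factor $e^{-c/10a}$ and can be dropped. For the others $\Delta\le\frac1{100}$. Put $E=(\vec p+\bar r)^2$, so that $\sum y_j\xi_j=E+\Delta-\mu$. The region $E\notin[\frac12,\frac32]$ gains a factor $e^{-c/\eta^2}$ and can be dropped as well. In the remaining region the momentum restriction is inactive.

**Terms with $\ell\ge4$.** After the angular integration, each loop has the form
$$\int dy\int_{1/2}^{3/2}dE\,T(E)\,w_\eta^{(\ell-2)}(E+\Delta-\mu),$$
where $T$ is $\sqrt E$ times a polynomial. Within distance $\frac14$ of the interval, $T$ is analytic and bounded by $\prod_jCae^{-2c|\vec Q_j|}$. By Cauchy's estimate, its $j$-th derivative is bounded by $4^jj!$ times this product.

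We integrate by parts $\ell-2$ times. The boundary terms add up to at most $\eta^{-1}\exp(Ca^{-2/3}-c/\eta^2)$. In the remaining integral the volume of the simplex cancels the factorial. Order $\ell$ is thus bounded by $(Ca)^\ell$, and all orders $\ell\ge4$ together are $O(a^4)$.

**Terms with $\ell=2,3$.** After these integrations by parts, the terms depend smoothly on the vertices, uniformly in $\eta$. For $\ell=3$, setting the vertices to zero costs $O(a^4)$. For $\ell=2$, label the two lines by $\vec p\pm a\vec Q/2$. The divided difference is even in $a\vec Q$, so there is no linear correction and the cost is again $O(a^4)$. Hence
$$\Omega_\eta-\Omega_{0,\eta}=\sum_{\ell=1}^3\frac1{\ell!}\int\frac{d^3p}{(2\pi)^3}\,f^{(\ell-1)}(p^2-\mu)\,\big\langle\operatorname{tr}B(\vec x,\vec p)^\ell\big\rangle+O(a^4).$$

Terms odd in $\vec p$ vanish, and so do terms with a single spin matrix. Through order $a^3$ the connection then appears only in the combination $|u|^2(f+\frac23p^2f')$. Its integral is proportional to $\int_0^\infty dE\,(E^{3/2}f)'=0$. What remains is the Gaussian average of (2.1).
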